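\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ricc}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\laess}{\lambda_{1}^{\operatorname{ess}}}

\title[The Poisson equation: a short proof]
{The Poisson equation on manifolds with positive essential spectrum:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Catino, Monticelli and Punzo for the Poisson equation on complete manifolds with positive essential spectrum. One integration by parts replaces the gradient estimate and the analysis of the level sets of the Green's function. Curvature enters only through the volume of balls, so the theorem also holds under a volume growth assumption alone.
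\end{abstract}

\maketitle

\section{Introduction}

This note is about the Poisson equation
$$
-\Delta u=f
$$
with a locally H\"older continuous source $f$, on a complete, connected, non-compact Riemannian manifold $(M,g)$. We fix $p\in M$ and write $r(x):=\dist(x,p)$ and $B_R:=\{r<R\}$.

The solution one looks for is the Green potential
\begin{equation}\label{eq-pot}
u(x)=\int_M G(x,y)f(y)\,dy\,,
\end{equation}
and the difficulty lies in the convergence of this integral. If no representation is required, solvability follows from Malgrange's approximation theory \cite{mal} and unique continuation. That argument says nothing about \eqref{eq-pot}, and we do not use it.

Let us recall some earlier results. Ni-Shi-Tam \cite{nst} studied manifolds with non-negative Ricci curvature. When the bottom of the spectrum $\lambda_1(M)$ is positive, Strichartz \cite{str} solved the equation for $f\in L^s(M)$, $1<s<\infty$. Assuming also a constant lower Ricci bound, Munteanu-Sesum \cite{ms} solved it for $|f|\leq C(1+r)^{-1-\varepsilon}$. Munteanu-Sung-Wang \cite{msw} then showed that the solution is bounded, by proving
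\begin{equation}\label{eq-msw}
\int_{B_R}G(x,y)\,dy\leq C(1+R)\,.
\end{equation}
Catino-Monticelli-Punzo \cite{cmp} extended the existence result to manifolds on which only the bottom of the essential spectrum $\laess(M)$ is positive, and they allowed the Ricci curvature to be unbounded from below. Versions for weighted Poincar\'e inequalities appear in \cite{cmp2,msw2}.

Our purpose is to give a short proof of \cite[Theorem 1.1]{cmp}. Its statement involves the function $\theta(R)=R\sqrt{K(R)}$, where $K(R)$ measures a lower Ricci bound on $B_R$; see \eqref{eq-theta}. We include in the statement the form of the solution, which in \cite{cmp} is found in the proof.

\begin{theorem}[Catino-Monticelli-Punzo]\label{teo1}
Suppose that $\laess(M)>0$. Let $\zeta:[0,\infty)\to(0,\infty)$ be continuous and non-decreasing, with
\begin{equation}\label{eq-series}
\sum_{j}^{\infty}\frac{\theta(j+1)-\theta(j)}{\lambda_1(M\setminus B_{j-1})\,\zeta(j-1)}<\infty\,.
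\end{equation}
Then, for every locally H\"older continuous $f$ with $|f|\leq 1/\zeta(r)$ on $M$, the equation $-\Delta u=f$ has a classical solution. More precisely:
\begin{itemize}
\item[(i)] If $M$ is non-parabolic and $G$ is its minimal positive Green's function, then \eqref{eq-pot} converges absolutely for every $x\in M$ and defines a classical solution.

\item[(ii)] If $M$ is parabolic, then it has finite volume, and there is $\psi\in C^\infty(M)$ such that $\omega:=-\Delta\psi$ has compact support and integral one. With $\alpha:=\int_M f$ and the sign changing Green's function $\bar G$ of \eqref{eq-gbar}, a classical solution is given by the absolutely convergent expression
$$
u(x)=\int_M\bar G(x,y)\big(f(y)-\alpha\,\omega(y)\big)\,dy+\alpha\,\psi(x)\,.
$$
\end{itemize}
\end{theorem}

The series in \eqref{eq-series} starts at any index from which the denominators are positive. Our argument uses very little about $\theta$, and it proves the following more general statement.

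\begin{theorem}\label{teo2}
Theorem \ref{teo1} remains true if $\theta:[1,\infty)\to(0,\infty)$ is any non-decreasing, unbounded function such that, for some $C>0$,
\begin{equation}\label{eq-vol}
\vol(B_R)\leq e^{C\theta(R)}\quad\text{for all } R\geq1\,.
\end{equation}
\end{theorem}

For polynomially decaying sources this gives the next result.

\begin{cor}\label{cor1}
Suppose that $\laess(M)>0$, that $f$ is locally H\"older continuous, and that
$$
\vol(B_R)\leq e^{CR^{\beta}}\quad\text{for } R\geq 1,\qquad |f|\leq \frac{C}{(1+r)^{\beta+\varepsilon}}\,,
$$
for some $C,\beta,\varepsilon>0$. Then the conclusions of Theorem \ref{teo1} hold.
\end{cor}

If $\ricc\geq -C(1+r)^{\gamma}$ with $\gamma\geq0$, one can take $\beta=1+\frac{\gamma}{2}$, which gives \cite[Corollary 1.2]{cmp}. Unlike a Ricci bound, the assumptions of Corollary \ref{cor1} survive the passage to a uniformly equivalent metric.

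The proofs in \cite{cmp,cmp2} follow the scheme of \cite{ms}, which goes back to Li-Wang \cite{liwa}. A gradient estimate for harmonic functions locates the level sets of $G(p,\cdot)$. The integral of $G$ between two levels is then bounded by means of the co-area formula, cut-off functions and an $L^2$ estimate of $G$ at infinity. The parabolic case is handled through the structure of the ends. A proof of \eqref{eq-msw} that replaces level sets by heat kernel estimates is given in \cite{msw2}, for positive spectrum and a constant lower Ricci bound.

None of these tools is needed here. In the non-parabolic case we merge the numbers $\lambda_1(M\setminus B_{j-1})$ into a single Poincar\'e inequality $\int\phi^2d\mu\leq\int|\nabla\phi|^2$. If $v$ is the Green potential of $\mu$ restricted to a ball $D$, testing its equation with $e^v-1$ gives
$$
\int_D e^{v}\,d\mu\leq 3\mu(D)\,.
$$
So the average of $v$ on a fixed ball grows at most like the logarithm of the volume, and a summation by parts finishes the proof. The parabolic case reduces to the spectral theorem.

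The individual devices are not new. The merging step is a crude form of IMS localization \cite[Section 3.1]{cfks}, and exponential test functions are classical in elliptic theory. The linear analogue $\int_D v\,d\mu\leq\mu(D)$ of the estimate above is well known in the theory of trace inequalities (see \cite[Section 3]{cl}). Closely related exponential estimates, for quasi-metric kernels, are due to Frazier-Nazarov-Verbitsky \cite{fnv}. Passing from an estimate on balls to decaying sources is the strategy of \cite{msw}. The splitting of $f$ in (ii) is taken from \cite{cmp}, and our construction of $\psi$ is the exhaustion argument of Fischer-Colbrie and Schoen \cite{fcs}. What this note adds is the observation that these devices suffice.

Section \ref{sec-prel} defines $\theta$ and collects standard facts. Section \ref{sec-poinc} constructs the measure $\mu$, and Section \ref{sec-est} contains the exponential estimate. The theorems and the corollary are proved in Section \ref{sec-proofs}.

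\section{Preliminaries}\label{sec-prel}

Let $n=\dim M\geq2$. Integrals with no measure indicated are taken with respect to the Riemannian volume, and $C$ stands for positive constants that may change from line to line.

As in \cite{cmp}, fix a small $\varepsilon_0>0$ and a smooth positive function $\varphi$ on $(0,\infty)$ such that $\ricc\geq-(n-1)\varphi''(r)/\varphi(r)$ on $M\setminus\{p\}$. For $R\geq 1$ put
\begin{equation}\label{eq-theta}
K(R):=\max\left\{1,\ \sup_{[\varepsilon_0,R)}\frac{\varphi''}{\varphi},\ \sup_{[\varepsilon_0,R)}\frac{\varphi'}{\varphi}\right\},\qquad \theta(R):=R\sqrt{K(R)}\,.
\end{equation}

\begin{lemma}\label{lem-vol}
The function $\theta$ in \eqref{eq-theta} is increasing, unbounded and satisfies \eqref{eq-vol}.
\end{lemma}

\begin{proof}
The first two claims hold because $K$ is non-decreasing and $K\geq1$. The Ricci curvature is bounded on $\overline{B}_{\varepsilon_0}$, so on $B_R$ we have $\ricc\geq-(n-1)k^2$ with $k:=C\sqrt{K(R)}\geq1$. Bishop's volume comparison theorem gives
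$$
\vol(B_R)\leq|\mathbb S^{n-1}|\int_0^R\Big(\frac{\sinh kt}{k}\Big)^{n-1}dt\leq|\mathbb S^{n-1}|\,e^{(n-1)kR}\leq e^{C\theta(R)}\,.\qedhere
$$
\end{proof}

We denote by $W^{1,2}_c(M)$ the space of compactly supported functions in $W^{1,2}(M)$. For $E\subset M$, the number $\lambda_1(E)$ is the infimum of $\int|\nabla\phi|^2/\int\phi^2$ over the non-zero $\phi\in W^{1,2}_c(M)$ supported in the interior of $E$. Thus $\lambda_1(M)$ is the bottom of the spectrum of $-\Delta$ in $L^2(M)$, and $\lambda_1(M\setminus B_R)$ increases to $\laess(M)$ as $R\to\infty$.

We use the following textbook facts (see \cite{gri1,gri2}). If $\lambda_1(M)>0$, then $M$ is non-parabolic, that is, it has a minimal positive Green's function $G$. This function is the increasing limit of the Dirichlet Green's functions $G_\Omega$ along an exhaustion of $M$ by smooth, relatively compact domains $\Omega$. If $f$ is H\"older continuous with compact support, then \eqref{eq-pot} is a classical solution. If instead $V:=\vol(M)$ is finite, then $M$ is parabolic. In that case, with $H_t$ the heat kernel, we set
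\begin{equation}\label{eq-gbar}
\bar G(x,y):=\int_0^\infty\Big(H_t(x,y)-\frac1V\Big)\,dt\,.
\end{equation}

\begin{lemma}\label{lem-dich}
Let $\laess(M)>0$. If $M$ is non-parabolic, then $\lambda_1(M)>0$. If $M$ is parabolic, then $V<\infty$ and there is $\sigma>0$ such that
\begin{equation}\label{eq-gap}
\|e^{t\Delta}\phi\|_{L^2}\leq e^{-\sigma t}\|\phi\|_{L^2}\quad\text{for all } t\geq0 \text{ and } \phi\in L^2(M)\text{ with }\int_M\phi=0\,.
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda_1(M)>0$, then $M$ is non-parabolic. If $\lambda_1(M)=0$, then $0$ lies in the spectrum but not in the essential spectrum, so it is an isolated eigenvalue. Every corresponding eigenfunction has zero Dirichlet integral and is therefore constant. Hence $V<\infty$, $M$ is parabolic, and the spectrum on the orthogonal complement of the constants lies in some $[\sigma,\infty)$ with $\sigma>0$.
\end{proof}

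It is enough to check the convergence of \eqref{eq-pot} at one point.

\begin{lemma}\label{lem-point}
Let $M$ be non-parabolic and $f$ locally H\"older continuous. If $\int_MG(x_0,y)|f(y)|\,dy<\infty$ for some $x_0\in M$, then \eqref{eq-pot} converges absolutely at every point and is a classical solution of $-\Delta u=f$.
\end{lemma}

\begin{proof}
Let $R>r(x_0)$ and take $\chi\in C_c^\infty(M)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_R$. The potential of $\chi f$ is a classical solution in $B_R$. The functions $\int_{B_k}G(\cdot,y)(1-\chi(y))f^{\pm}(y)\,dy$ are harmonic in $B_R$, increase with $k$, and stay bounded at $x_0$. By Harnack's convergence theorem their limits are finite and harmonic in $B_R$. Since $R$ is arbitrary, the lemma follows.
\end{proof}

\section{A weighted Poincar\'e inequality}\label{sec-poinc}

In this section and the next we assume $\lambda_1(M)>0$. With $B_0=D_0=\emptyset$, define for $j\geq1$
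$$
\Lambda_j:=\lambda_1(M\setminus B_{j-1}),\qquad D_j:=B_{j+\frac12},\qquad S_j:=D_j\setminus D_{j-1}\,.
$$
The shells $S_j$ partition $M$, and $0<\Lambda_1\leq\Lambda_2\leq\cdots$. Let $c:=(4+64/\Lambda_1)^{-1}$ and
$$
\rho:=c\,\Lambda_j\ \text{ on } S_j,\qquad d\mu:=\rho\,dx\,.
$$

\begin{lemma}\label{lem-poinc}
For every $\phi\in W^{1,2}_c(M)$,
\begin{equation}\label{eq-poinc}
\int_M\phi^2\,d\mu\leq\int_M|\nabla\phi|^2\,.
\end{equation}
In particular, $\mu(D_j)\leq4\vol(B_{j+1})$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Let $\eta_j:=\big(1-4\dist(\cdot,S_j)\big)^+$. This function equals $1$ on $S_j$, has $|\nabla\eta_j|\leq4$, and is supported in the interior of $M\setminus B_{j-1}$. Therefore
$$
\Lambda_j\int_{S_j}\phi^2\leq\int_M|\nabla(\eta_j\phi)|^2\leq\int_{\supp\eta_j}\big(2|\nabla\phi|^2+32\,\phi^2\big)\,.
$$
Each point lies in at most two of the sets $\supp\eta_j$. Summing over $j$ and using $\Lambda_1\int\phi^2\leq\int|\nabla\phi|^2$, we obtain \eqref{eq-poinc}. For the last claim, take $\phi=\big(1-2\dist(\cdot,D_j)\big)^+$ in \eqref{eq-poinc}.
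\end{proof}

\section{Green's function estimate}\label{sec-est}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop-exp}
Let $D\subset M$ be a bounded measurable set and let $v(x):=\int_DG(x,y)\,d\mu(y)$. Then
$$
\int_De^{v}\,d\mu\leq3\mu(D)\,.
$$
\end{proposition}

\begin{proof}
By monotone convergence it suffices to prove this with $G_\Omega$ in place of $G$, where $\Omega\supset\overline D$ is a smooth, relatively compact domain. Then $v$ is the weak solution in $W^{1,2}_0(\Omega)$ of $-\Delta v=\rho\,\mathbf 1_D$, and it is bounded because $\rho\,\mathbf 1_D$ is. So $e^v-1$ and $z:=e^{v/2}-1$ belong to $W^{1,2}_0(\Omega)$. Testing the equation with $e^v-1$ gives
$$
4\int_\Omega|\nabla z|^2=\int_\Omega e^v|\nabla v|^2=\int_D(e^v-1)\,d\mu\,.
$$
Since $e^v=(1+z)^2\leq2+2z^2$, inequality \eqref{eq-poinc} applied to $z$ yields
$$
\int_De^v\,d\mu\leq2\mu(D)+2\int_\Omega|\nabla z|^2=\frac32\,\mu(D)+\frac12\int_De^v\,d\mu\,.
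$$
The last integral is finite and can be absorbed on the left.
\end{proof}

\section{Proof of Theorems \ref{teo1} and \ref{teo2}}\label{sec-proofs}

By Lemma \ref{lem-vol}, Theorem \ref{teo1} is a special case of Theorem \ref{teo2}. So let $\theta$ be any function as in the latter.

\begin{proof}[Proof of Theorem \ref{teo2}]
{\bf Case 1:} {\em $M$ non-parabolic.} By Lemma \ref{lem-dich} we have $\lambda_1(M)>0$, so Sections \ref{sec-poinc} and \ref{sec-est} apply. Let
$$
v_j(x):=\int_{D_j}G(x,y)\,d\mu(y)\,.
$$
Jensen's inequality, Proposition \ref{prop-exp} and Lemma \ref{lem-poinc} give
$$
\exp\left(\frac1{\mu(D_1)}\int_{D_1}v_j\,d\mu\right)\leq\frac{1}{\mu(D_1)}\int_{D_1}e^{v_j}\,d\mu\leq\frac{3\mu(D_j)}{\mu(D_1)}\leq\frac{12\vol(B_{j+1})}{\mu(D_1)}\,.
$$
Taking logarithms and using \eqref{eq-vol}, we find
\begin{equation}\label{eq-mean}
\int_{D_1}v_j\,d\mu\leq C\,\theta(j+1)\quad\text{for all } j\geq1\,.
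\end{equation}

Now put $w_j:=1/\big(\Lambda_j\,\zeta(j-1)\big)$, so that \eqref{eq-series} reads
$$
\sum_{j\geq1}w_j\big(\theta(j+1)-\theta(j)\big)<\infty\,.
$$
The sequence $w_j$ is non-increasing, and it tends to $0$ because $\theta$ is unbounded. On $S_k$ we have $r\geq k-1$, hence
$$
|f|\leq\Lambda_kw_k=\frac{\rho}{c}\sum_{j\geq k}(w_j-w_{j+1})=\frac{\rho}{c}\sum_{j\geq1}(w_j-w_{j+1})\,\mathbf 1_{D_j}\,.
$$
The last expression does not depend on $k$, so it bounds $|f|$ on all of $M$. Consequently
$$
U(x):=\int_MG(x,y)|f(y)|\,dy\leq\frac1c\sum_{j\geq1}(w_j-w_{j+1})\,v_j(x)\,.
$$
By \eqref{eq-mean} and summation by parts,
\begin{align*}
\int_{D_1}U\,d\mu&\leq C\sum_{j\geq1}(w_j-w_{j+1})\,\theta(j+1)\\
&\leq C\,w_1\theta(1)+C\sum_{j\geq1}w_j\big(\theta(j+1)-\theta(j)\big)<\infty\,.
\end{align*}
Thus $U$ is finite at some point, and (i) follows from Lemma \ref{lem-point}.

\medskip

\noindent{\bf Case 2:} {\em $M$ parabolic.} By Lemma \ref{lem-dich}, $V<\infty$ and \eqref{eq-gap} holds.

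We first construct $\psi$. Fix $q\in C_c^\infty(M)$ with $q\geq0$ and $q\not\equiv0$. Exhaust $M$ by smooth, relatively compact domains $\Omega_k\ni p$, and let $h_k$ solve $\Delta h_k=qh_k$ in $\Omega_k$ with $h_k=1$ on $\partial\Omega_k$. By the maximum principle $h_k>0$. By Harnack's inequality and interior estimates, a subsequence of $h_k/h_k(p)$ converges to a smooth positive solution of $\Delta h=qh$ on $M$. Then $\psi:=-h/\int_Mqh$ has the required properties.

Since $|f|\leq1/\zeta(0)$ and $V<\infty$, the function $\bar f:=f-\alpha\omega$ is bounded, lies in $L^2(M)$, and has integral zero. By \eqref{eq-gap} and the spectral theorem,
$$
\bar u:=\int_0^\infty e^{t\Delta}\bar f\,dt
$$
converges in $L^2(M)$ and satisfies $-\Delta\bar u=\bar f$. As $\bar f$ is locally H\"older continuous, $\bar u\in C^2(M)$ by elliptic regularity. Hence $u:=\bar u+\alpha\psi$ is a classical solution of $-\Delta u=f$.

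It remains to express $\bar u$ through $\bar G$. Constants are in the $L^2$ kernel of $\Delta$, so $\int_MH_t(x,y)\,dy=1$. Thus $H_t(x,\cdot)-1/V$ has integral zero and $L^1$ norm at most $2$. For $t\geq1$, the Cauchy-Schwarz inequality, the semigroup property and \eqref{eq-gap} give
$$
\Big\|H_t(x,\cdot)-\frac1V\Big\|_{L^1}\leq\sqrt V\,e^{-\sigma(t-1)}\|H_1(x,\cdot)\|_{L^2}=\sqrt{V H_2(x,x)}\;e^{-\sigma(t-1)}\,.
$$
These bounds are integrable in $t$, locally uniformly in $x$. By Fubini's theorem, $\int_M\bar G(x,y)\bar f(y)\,dy$ converges absolutely and equals $\int_0^\infty(e^{t\Delta}\bar f)(x)\,dt$. By dominated convergence this is continuous in $x$, so it coincides with $\bar u(x)$ everywhere. This proves (ii).
\end{proof}

\begin{rem}
The solution in (ii) is the one found in \cite{cmp}. It can also be written in the form \eqref{eq-pot}, with the kernel
$$
\Gamma(x,y):=\bar G(x,y)+\psi(x)-\int_M\bar G(x,\xi)\,\omega(\xi)\,d\xi\,.
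$$
This kernel does not depend on $f$ and satisfies $-\Delta_x\Gamma(x,y)=\delta_y$, although it is not symmetric.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $\theta(R)=R^\beta$ and $\zeta(t)=(1+t)^{\beta+\varepsilon}/C$. For large $j$ the numbers $\lambda_1(M\setminus B_{j-1})$ are bounded away from zero, and $\theta(j+1)-\theta(j)\leq Cj^{\beta-1}$. The terms of \eqref{eq-series} are then $O(j^{-1-\varepsilon})$, and Theorem \ref{teo2} applies.
\end{proof}

\end{document}
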